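# Jónsson lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Jónsson lattice is an infinite lattice with no proper sublattice of the same cardinality. Whaley proved in 1969 that there is none of regular cardinality. We settle the singular case: there is a Jónsson lattice of cardinality $\kappa$ if and only if $\kappa$ is singular and carries a Jónsson algebra. In particular, under the axiom of constructibility there are Jónsson lattices of every singular cardinality. Our examples have length 4. We prove that this length is the least possible, and that no Jónsson lattice is modular.

## 1. Introduction

A *Jónsson algebra* is an infinite algebra with countably many finitary operations and no proper subalgebra of the same cardinality. An infinite cardinal that carries no Jónsson algebra is a *Jónsson cardinal*. Keisler and Rowbottom showed that there are no Jónsson cardinals under the axiom of constructibility (see [2, Corollary 9.1]). Kunen showed that there are none unless $0^\#$ exists (see [8]).

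Jónsson asked which cardinals carry such algebras, and the question has been studied in the classical varieties. Hanf announced that every cardinal carrying a Jónsson algebra carries a Jónsson commutative loop (see [4]). Corson [1], following work of Shelah and Obraztsov, proved the corresponding statement for groups. Whaley took up the problem for lattices.

**Whaley's theorem** [9]. *Every lattice of infinite regular cardinality has a proper sublattice of the same cardinality.*

This is the result recorded for lattices by DuBeau and Kearnes [4] in 2020, and I know of no later progress on the singular case. In particular, it was not known whether a Jónsson lattice can consistently exist. Distributive lattices are easily excluded, since a prime ideal and its complement are both sublattices.

We prove the following in ZFC. The *length* of a lattice is the largest number of strict inequalities in a chain.

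**Theorem A.** *For an infinite cardinal $\kappa$, the following are equivalent.*

1. *There is a Jónsson lattice of cardinality $\kappa$.*
2. *$\kappa$ is singular and there is a Jónsson algebra of cardinality $\kappa$.*
3. *There is an atomistic Jónsson lattice of cardinality $\kappa$ and length 4.*

**Theorem B.** *No Jónsson lattice has length at most 3.*

**Theorem C.** *No Jónsson lattice is modular.*

**Corollary.** *If $0^\#$ does not exist, the cardinalities of Jónsson lattices are exactly the singular cardinals. In general, there is no Jónsson lattice if and only if every singular cardinal is a Jónsson cardinal.*

Thus, if ZFC is consistent, it does not prove Whaley's theorem with the word "regular" removed. Theorem A reduces the problem for lattices exactly to the problem for arbitrary algebras. We do not decide the latter: as far as I know, it is open whether ZFC alone yields any Jónsson algebra of singular cardinality (see [3, §3]).

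### Method

We borrow one observation from the argument by which Goldstern and Shelah [6] showed that no infinite lattice is order polynomially complete. They find many pairs of elements with the same type over a small set of coefficients, and thin these out to pairs of one kind. From the pairs they obtain a large antichain in a finite power of the lattice. Every function on an antichain is monotone, so there are more monotone functions than polynomials.

We use the last step in the opposite direction. Since monotonicity is no restriction on an antichain, the operations of a Jónsson algebra can be simulated there by lattice polynomials (compare [5]). The difficulty is that a sublattice need not contain the coefficients of these polynomials.

Pairs of elements supply the coefficients. Apart from $\operatorname{cf}\kappa$ elements, our lattice is a union of $\operatorname{cf}\kappa$ antichains, called *cells*, which loosely resemble types. A sublattice of size $\kappa$ contains pairs from infinitely many cells of one kind. The join or meet of such a pair depends only on its cell, and we arrange that these joins or meets generate the required coefficients. A different notion of type appears in Theorem C, where a second element of the same type provides the coefficient of a separating polynomial.

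### Conventions

In Theorem A, (3)⇒(1) is trivial and (1)⇒(2) follows from Whaley's theorem. That theorem also reduces Theorems B and C to singular cardinalities.

From now on $\kappa$ is singular and $\mu=\operatorname{cf}\kappa$. Fix a strictly increasing sequence of cardinals $(\kappa_\xi)_{\xi<\mu}$ with supremum $\kappa$ and $\kappa_0\ge\mu$. A set is *small* if its size is less than $\kappa$. A union of fewer than $\mu$ small sets is small.

## 2. Two preparatory lemmas

Let $\pi:\kappa\times\kappa\to\kappa$ be Gödel's pairing bijection. It maps $\theta\times\theta$ onto $\theta$ for every infinite cardinal $\theta\le\kappa$.

**Lemma 1.** *Suppose $\kappa$ carries a Jónsson algebra. There are pairwise disjoint partial injections $E_n\subseteq\kappa\times\kappa$ $(n<\omega)$, with $E_0$ the identity, such that $Y=\kappa$ is the only set $Y\subseteq\kappa$ of size $\kappa$ satisfying:*

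- **(a)** *if $\alpha\in Y$ and $(\alpha,\beta)\in E_n$ for some $n$, then $\beta\in Y$;*
- **(b)** *if two entries of a triple $(\alpha,\beta,\pi(\alpha,\beta))$ lie in $Y$, then so does the third.*

*Proof.* Take a Jónsson algebra on $\kappa$, regarding constants as unary operations. Let $\pi_k:\kappa^k\to\kappa$ be the bijection obtained by iterating $\pi$. For each $k$-ary basic operation $f$, define an injection $\sigma_f:\kappa\to\kappa$ by
$$\sigma_f(\pi_k(\bar\alpha))=\pi(\pi_k(\bar\alpha),f(\bar\alpha)).$$
List the identity and these injections as $\sigma_0=\mathrm{id},\sigma_1,\dots$, allowing repetitions. Identifying functions with their graphs, put $E_n=\sigma_n\setminus\bigcup_{m<n}\sigma_m$.

Suppose $Y$ satisfies (a) and (b), and let $\bar\alpha\in Y^k$. Then $\pi_k(\bar\alpha)\in Y$ by (b), so $\sigma_f(\pi_k(\bar\alpha))\in Y$ by (a), so $f(\bar\alpha)\in Y$ by (b). Thus $Y$ is a subalgebra. ∎

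A *geometry* is a bipartite graph without 4-cycles. We call the vertices on one side *points* and those on the other *lines*. Two distinct vertices have at most one common neighbour. They form a *free pair* if they are on the same side and have none. We use the free extension step of M. Hall [7]:

> $(*)$ Given a set of distinct free pairs in a geometry, add for each pair a vertex adjacent to just its two members. The result is a geometry.

Indeed, a 4-cycle through an added vertex would give its pair a second common neighbour.

For geometries $\Gamma\subseteq\Gamma^*$, call the vertices outside $\Gamma$ *new*. A set $Z$ of vertices of $\Gamma^*$ is *weakly closed* if the following holds: whenever distinct $a,b\in Z$ have a common neighbour $w$, and at least one of $a,b,w$ is new, then $w\in Z$.

**Lemma 2.** *Let $\Gamma$ be a geometry. Let $H_1,H_2,H_3$ be disjoint sets of $\mu$ vertices each, such that any two distinct members of the same $H_k$ form a free pair. For each five-element subset $s$ of some $H_k$, let $T(s)$ be a countable set of vertices of $\Gamma$. Then $\Gamma$ is an induced subgraph of a geometry $\Gamma^*$ with the following properties.*

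1. *There are $\mu$ new vertices, and each has at least two neighbours.*
2. *Distinct $h,h'\in H_k$ have a new common neighbour $v(h,h')$. For disjoint pairs $\{h,h'\},\{g,g'\}\subseteq H_k$, the vertices $v(h,h')$ and $v(g,g')$ have a new common neighbour $u(hh',gg')$. Different unordered pairs, and different unordered pairs of pairs, give different vertices.*
3. *A weakly closed set containing $H_1\cup H_2\cup H_3$ contains all new vertices.*
4. *A weakly closed set containing $v(h,h')$ for all distinct $h,h'\in s$ contains $T(s)$.*

*Proof.* Apply $(*)$ once to add the vertices $v(h,h')$, and again to add the vertices $u(hh',gg')$.

We next build a tower over each five-element set $s$. Enumerate $s$ as $\{h_j:j\in\mathbb Z_5\}$, and let layer $0$ consist of the five vertices
$$w(s,0,j)=u(h_{j-1}h_{j+1},\,h_{j-2}h_{j+2}).$$
The ten pairs occurring here are distinct, so any two of these five vertices form a free pair. The vertex $w(s,0,j)$ determines $s\setminus\{h_j\}$, so any two of them determine $s$.

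Put $e_n=1$ for even $n$ and $e_n=2$ for odd $n$. By recursion on $n$, simultaneously for all $s$ and $j$, add a common neighbour $w(s,n+1,j)$ of $w(s,n,j)$ and $w(s,n,j+e_n)$. Each step is an instance of $(*)$. For $n=0$ we have just checked this. For $n\ge1$, distinct vertices $w(s,n,j)$ and $w(s,n,j')$ already have a common neighbour only if $j-j'=\pm e_{n-1}$, and $e_n\ne\pm e_{n-1}$ in $\mathbb Z_5$. The union $\Gamma'$ of all these stages is a geometry.

Finally, list $T(s)$ without repetitions as $t_0,t_1,\dots$. Join $t_m$ to $w(s,n,0)$ and $w(s,n+4,0)$, where $n\in\{10m+3,10m+4\}$ is chosen to keep the graph bipartite. Call these tower vertices *ports*, and call the resulting graph $\Gamma^*$.

Each added edge joins a port to a vertex of $\Gamma$, and each port receives exactly one added edge. Ports lie in layers $\ge3$, and distinct ports of one tower are at least four layers apart. So if $p$ is a port, no other vertex within $\Gamma'$-distance $3$ of $p$ is a port or belongs to $\Gamma$.

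Suppose that $p,q,r,t$ is a 4-cycle in which $pt$ is an added edge and $p$ is a port. The edge $pq$ lies in $\Gamma'$. Hence $q$ meets no added edge, and $qr$ lies in $\Gamma'$. Likewise $rt$ lies in $\Gamma'$. Then $t\in\Gamma$ is within $\Gamma'$-distance $3$ of $p$, a contradiction. So $\Gamma^*$ is a geometry.

Properties 1–3 follow from the construction. A weakly closed set as in 4 contains each layer of the tower over $s$ in turn, and therefore each $t_m$. ∎

## 3. The lattice

Assume that $\kappa$ carries a Jónsson algebra, and fix the $E_n$ from Lemma 1.

### The geometry

The points of $\Gamma$ are:

- *data points* $p(\xi,i,\alpha)$, for $\xi<\mu$, $i<3$, $\alpha<\kappa_\xi$, where $\xi$ is called the *level*;
- *centres* $a(\xi,\eta,i,n)$, for $\xi<\eta<\mu$, $i<3$, $n<\omega$.

The lines, described by their sets of neighbours, are:

- for $\xi<\mu$, the line $C_\xi$ consisting of all data points of level $\xi$;
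- for each centre $a=a(\xi,\eta,i,n)$ and each $(\alpha,\beta)\in E_n\cap(\kappa_\xi\times\kappa_\eta)$, the *wire* $\{a,\ p(\xi,i,\alpha),\ p(\eta,0,\beta)\}$;
- for $\alpha<\mu$, the line $Q_\alpha=\{p(0,1,\alpha),\ p(1,1,\alpha)\}$.

We check that two distinct points lie on at most one line. Two data points of level $\xi$ lie only on $C_\xi$. Consider two data points of different levels. If the one of higher level has middle coordinate $0$, they lie together on no $Q_\alpha$, and on at most one wire because the $E_n$ are disjoint. Otherwise they lie together on no wire and on at most one $Q_\alpha$. A centre and a data point lie on at most one wire, because each $E_n$ is a partial injection. Two centres lie on no common line. So $\Gamma$ is a geometry.

Let $H_1=\{C_\xi:\xi<\mu\}$, let $H_2$ be the set of centres, and let $H_3=\{Q_\alpha:\alpha<\mu\}$. Distinct members of the same $H_k$ form free pairs. Define
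$$\operatorname{supp}C_\xi=\{\xi\},\qquad \operatorname{supp}a(\xi,\eta,i,n)=\{\xi,\eta\},\qquad \operatorname{supp}Q_\alpha=\{\alpha\}.$$
For $H\subseteq H_k$, put $I(H)=\{0,1\}\cup\bigcup_{h\in H}\operatorname{supp}h$.

For $I\subseteq\mu$, let $K(I)$ consist of all centres with support contained in $I$, together with the points $p(\xi,i,0)$ and $p(\xi,i,1)$ for $\xi\in I$ and $i<3$. Apply Lemma 2 with $T(s)=K(I(s))$ to obtain $\Gamma^*$.

### The elements of the lattice

Write $v_{\xi\eta}=v_{\eta\xi}$ for the point $v(C_\xi,C_\eta)$. Form a set $\Omega$ from the points of $\Gamma^*$ by replacing each $v_{\xi\eta}$ with three elements $v^0_{\xi\eta},v^1_{\xi\eta},v^2_{\xi\eta}$. Put
$$\widehat v_{\xi\eta}=\{v^0_{\xi\eta},v^1_{\xi\eta},v^2_{\xi\eta}\},$$
and put $\widehat p=\{p\}$ for every other point $p$.

For a line $\ell$ of $\Gamma^*$, the *block* $\widehat\ell$ is the union of the sets $\widehat p$ over all points $p$ on $\ell$ in $\Gamma^*$.

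The *middle sets* are the triples $\widehat v_{\xi\eta}$, the *registers*
$$R(\xi,i)=\{p(\xi,i,\alpha):\alpha<\kappa_\xi\}\cup\{v^i_{\xi\eta}:\eta<\mu,\ \eta\ne\xi\}\qquad(\xi<\mu,\ i<3),$$
and the *gates*
$$\{p(\xi,0,\alpha),\ p(\xi,1,\beta),\ p(\xi,2,\pi(\alpha,\beta))\}\qquad(\xi<\mu,\ \alpha,\beta<\kappa_\xi).$$
In both displays, $\xi$ is the *level* of the set.

Let $L$ consist of $\emptyset$, all singletons in $\Omega$, all middle sets, all blocks, and $\Omega$, ordered by inclusion. We identify elements of $\Omega$ with their singletons.

**Lemma 3.** *$L$ is an atomistic lattice of cardinality $\kappa$ and length 4, in which meet is intersection. Moreover:*

1. *A register or gate of level $\xi$ is contained in $\widehat C_\xi$, and meets every other block in at most one element.*
2. *Any two distinct elements of a middle set have that set as their join.*
3. *If $p,p'$ are distinct points on a line $\ell$ of $\Gamma^*$, then $\widehat p\vee\widehat{p'}=\widehat\ell$, unless $p,p'$ are data points of the same level.*

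*Proof.* Two distinct blocks meet in $\emptyset$ or in one set $\widehat p$, since $\Gamma^*$ is a geometry. Every line has at least two points, so the blocks form an antichain.

Two distinct middle sets share at most one element. For two gates, this holds because any two entries of $(\alpha,\beta,\pi(\alpha,\beta))$ determine the third. For two registers, $R(\xi,i)\cap R(\eta,i)=\{v^i_{\xi\eta}\}$ when $\xi\ne\eta$, and all other intersections are empty. The remaining cases are immediate. So the middle sets also form an antichain.

A triple $\widehat v_{\xi\eta}$ is either disjoint from a given block or properly contained in it. A register or gate of level $\xi$ is properly contained in $\widehat C_\xi$ and meets each $\widehat p$ in at most one element. This proves 1.

It follows that $L$ is closed under binary intersections, and that its longest chains have the form
$$\emptyset\subset\text{singleton}\subset\text{middle set}\subset\text{block}\subset\Omega.$$
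So $L$ is a lattice of length 4, and each nonzero element is a finite join of singletons. Clearly $|L|=\kappa$.

The only members of $L$ strictly below a middle set are singletons and $\emptyset$, which proves 2. In 3, the join is either $\widehat\ell$ or a middle set. It is not a triple, since $p\ne p'$. A register or gate contains a whole set $\widehat p$ only when $p$ is a data point of its level. ∎

## 4. Proof of Theorem A

Let $S$ be a sublattice of $L$ of size $\kappa$. We show that $S=L$.

The set $Z$ of vertices $w$ of $\Gamma^*$ with $\widehat w\in S$ is weakly closed. For two lines this follows by intersecting their blocks. For two points it follows from Lemma 3(3), whose exceptional case involves no new vertex.

Call $I\subseteq\mu$ *active* if $K(I)\subseteq S$. By Lemma 3(2), if $I$ is active then $R(\xi,i)\in S$ for all $\xi\in I$ and $i<3$. We shall twice use the following fact.

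> $(\dagger)$ If $H\subseteq H_k$ is infinite and $v(h,h')\in Z$ for all distinct $h,h'\in H$, then $I(H)$ is active. The hypothesis on the $v(h,h')$ holds whenever $H\subseteq Z$.

Indeed, each member of $K(I(H))$ involves at most two levels, so it belongs to $T(s)$ for some five-element $s\subseteq H$. Now apply Lemma 2(4).

### Step 1: pairs from the same cell generate coefficients

We define five kinds of *cells*:

- for each $i<3$, the sets $D(\xi,i)=\{p(\xi,i,\alpha):\alpha<\kappa_\xi\}$ of atoms, with $\xi<\mu$;
- the sets consisting of all gates of one level;
- the sets consisting of the blocks of all wires with one centre.

There are $\mu$ cells, each is small, and only $\mu$ elements of $L$ lie in no cell. Cells meeting $S$ in at most one element account for at most $\mu$ elements of $S$. Hence there is a family $\mathcal X$ of cells of one kind such that
$$|S\cap X|\ge2\ \text{ for all }X\in\mathcal X,\qquad \Bigl|S\cap\bigcup\mathcal X\Bigr|=\kappa.$$
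This family is infinite. In each case we obtain a set $H$ satisfying the hypothesis of $(\dagger)$.

*Gates.* Two distinct gates of level $\xi$ have join $\widehat C_\xi$. Let $H$ consist of the lines $C_\xi$ for the levels occurring in $\mathcal X$. Then $H\subseteq Z$.

*Wires.* The blocks of two distinct wires with the same centre meet in that centre. Let $H$ consist of the centres occurring in $\mathcal X$. Again $H\subseteq Z$.

*Data points.* Here $\mathcal X=\{D(\xi,i):\xi\in B\}$ for a fixed $i$ and an infinite $B$. By Lemma 3(2), $R(\xi,i)\in S$ for $\xi\in B$. Taking meets gives $v^i_{\xi\eta}\in S$ for distinct $\xi,\eta\in B$.

For distinct $\xi,\eta,\zeta,\theta\in B$, no middle set contains both $v^i_{\xi\eta}$ and $v^i_{\zeta\theta}$. Their join is therefore the block of the line $u(C_\xi C_\eta,C_\zeta C_\theta)$. Two different choices of $\{\zeta,\theta\}$ give distinct blocks in $S$ with meet $\widehat v_{\xi\eta}$. So $H=\{C_\xi:\xi\in B\}$ is as required.

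In all cases, $I=I(H)$ is active. It contains $0$, $1$, and all levels involved in the cells of $\mathcal X$.

### Step 2: $S$ contains $\kappa$ data points with levels in $I$

Put
$$Y(\xi,i)=\{\alpha<\kappa_\xi:p(\xi,i,\alpha)\in S\},\qquad Y=\bigcup_{\xi\in I,\ i<3}Y(\xi,i).$$
Meeting with $R(\xi,2)$ maps the gates of level $\xi$ injectively into $D(\xi,2)$. By Lemma 3(1), meeting with $R(\xi,i)$ maps the blocks of wires with centre $a(\xi,\eta,i,n)$ injectively into $D(\xi,i)$.

For cells in $\mathcal X$, these registers belong to $S$. Hence $|S\cap X|\le|Y|$ for every $X\in\mathcal X$, whatever its kind. It follows that $\kappa\le\mu\cdot|Y|$, so $|Y|=\kappa$. In particular, $I$ is unbounded in $\mu$.

### Step 3: $Y=\kappa$

Let $\xi<\eta$ belong to an active set, let $a=a(\xi,\eta,i,n)$, and let $(\alpha,\beta)\in E_n\cap(\kappa_\xi\times\kappa_\eta)$. Lemma 3 gives
$$(p(\xi,i,\alpha)\vee a)\wedge R(\eta,0)=p(\eta,0,\beta),$$
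$$(p(\eta,0,\beta)\vee a)\wedge R(\xi,i)=p(\xi,i,\alpha).$$
All coefficients here lie in $S$, so
$$\alpha\in Y(\xi,i)\iff\beta\in Y(\eta,0).\tag{1}$$
For $n=0$ this says
$$Y(\xi,i)=Y(\eta,0)\cap\kappa_\xi.\tag{2}$$
Any two members of $I$ lie below a third, so (2) implies that $Y(\xi,i)=Y\cap\kappa_\xi$ for all $\xi\in I$ and $i<3$.

Since $I$ is unbounded, (1) now shows that $Y$ satisfies condition (a) of Lemma 1.

For (b), suppose two entries of $(\alpha,\beta,\pi(\alpha,\beta))$ lie in $Y$. Choose $\xi\in I$ with $\alpha,\beta<\kappa_\xi$. Two elements of the corresponding gate of level $\xi$ lie in $S$, so the gate lies in $S$. Meeting it with the appropriate register gives its third element. Thus (b) holds, and $Y=\kappa$.

### Step 4: $S=L$

We now know that $S$ contains all data points with levels in $I$, including those of levels $0$ and $1$. By Lemma 3(3), $H_3\subseteq Z$. By $(\dagger)$, the whole set $I(H_3)=\mu$ is active. So $S$ contains all centres and all registers.

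For any $\xi<\mu$, apply (2) with some $\eta\in I$ above $\xi$. This shows that $S$ contains every data point. It also contains
$$v^i_{\xi\eta}=R(\xi,i)\wedge R(\eta,i)\qquad\text{and}\qquad\widehat C_\xi=R(\xi,0)\vee R(\xi,1).$$
Thus $H_1\cup H_2\cup H_3\subseteq Z$, and $Z$ contains all new vertices by Lemma 2(3). So $S$ contains every atom of $L$, and $S=L$. This proves (2)⇒(3) in Theorem A. ∎

## 5. Proof of Theorem B

Suppose $L$ is a Jónsson lattice of size $\kappa$ and length at most 3. The comparability graph on $L\setminus\{0,1\}$ is a geometry, with the atoms on one side. Write $N(x)$ for the set of neighbours of $x$, and $N(A)=\bigcup_{x\in A}N(x)$.

Call a set of vertices *closed* if it contains every common neighbour of two distinct members. A closed set together with $0$ and $1$ is a sublattice. So every proper closed set is small. In particular all degrees are less than $\kappa$, since $\{x\}\cup A$ is closed for every $A\subseteq N(x)$.

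**Claim.** *Let $X$ be a set of vertices on one side. Suppose there is a set $Z$ with $|Z|\le1$ such that $N(x)\cap N(x')=Z$ for all distinct $x,x'\in X$. Then the degrees of the members of $X$ are bounded below $\kappa$.*

*Proof.* Suppose not. For $\xi<\mu$ we choose distinct $x_\xi\in X$ and sets $A_\xi\subseteq N(x_\xi)\setminus Z$ of size $\kappa_\xi$, so that the sets $N(A_\xi)$ are small and pairwise disjoint.

At stage $\xi$, the set $B=\bigcup_{\zeta<\xi}N(A_\zeta)$ is small. Choose a regular $\theta$ with $|B|+\kappa_\xi<\theta<\kappa$, and an unused $x_\xi\in X$ of degree at least $\theta$. The earlier sets $A_\zeta$ are disjoint from $N(x_\xi)$, so $x_\xi\notin B$. Hence each member of $B$ is adjacent to at most one neighbour of $x_\xi$.

Thus at least $\theta$ members of $N(x_\xi)\setminus Z$ have no neighbour in $B$. Since $\theta>\mu$ is regular, $\theta$ of them have degrees bounded by a single $\kappa_\eta$. Choose $A_\xi$ among these.

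The set $Z\cup\{x_\xi:\xi<\mu\}\cup\bigcup_\xi A_\xi$ is closed and has size $\kappa$. It remains closed when one member of $A_0$ is deleted. This is a contradiction. ∎

Applying the claim with $X=N(z)$ and $Z=\{z\}$ shows that $N(N(z))$ is small for every vertex $z$.

For $\lambda<\kappa$, let $V_\lambda$ be the set of vertices of degree greater than $\lambda$. Suppose every $V_\lambda$ has size $\kappa$. Then we can recursively choose
$$x_\xi\in V_{\kappa_\xi}\setminus\bigcup_{\zeta<\xi}N(N(x_\zeta))\qquad(\xi<\mu).$$
Some $\mu$ of these vertices are on the same side, contradicting the claim with $Z=\emptyset$. So some $V_\lambda$ is small. Increasing $\lambda$, we may assume that $\lambda$ is infinite and $|V_\lambda|\le\lambda<\kappa$.

After $V_\lambda$ is deleted, each connected component of the graph has size at most $\lambda$, so there are $\kappa$ components. At most $\lambda$ of them contain a vertex with two neighbours in $V_\lambda$. Let $D$ be any other component. Each vertex of $D$ has at most one neighbour outside $D$, so the complement of $D$ is a proper closed set of size $\kappa$. This contradiction proves Theorem B. ∎

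## 6. Proof of Theorem C

In this section $L$ is a modular lattice, $c\in L$, and $\lambda$ is an infinite cardinal bounding the sizes of the principal ideal ${\downarrow}c$ and the principal filter ${\uparrow}c$.

A *window* is an interval $J=[u,v]$ with $u\le c\le v$. There are at most $\lambda$ windows. The *type* of $x$ is the window $[x\wedge c,\ x\vee c]$. Put
$$\rho_J(x)=(x\vee u)\wedge v=(x\wedge v)\vee u.$$
The modular law gives $\rho_{J'}\circ\rho_J=\rho_{J\cap J'}$ for all windows $J,J'$.

For $i\in L$, let $X^+(i,J)$ be the set of elements $\ge i$ of type $J$, and let $X^-(i,J)$ be the set of elements $\le i$ of type $J$.

**Lemma 4.** *Let $J=[u,v]$ be a window. Suppose that $x\wedge v=y\wedge v=i\ge u$, and that $w=(x\vee y)\wedge v$ has type $J$. Then $|X^+(i,J)|\le\lambda$.*

*Proof.* Put $t=x\vee y$. Then $t\wedge c=w\wedge c=u$ and $t\vee c\ge v$. By modularity,
$$[u,t]\cong[c,\ t\vee c]\qquad\text{and}\qquad[w,v]\cong[u,c],$$
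so both $[u,t]$ and $[w,v]$ have size at most $\lambda$.

For $w'\in X^+(i,J)$, the join $w'\vee w$ lies in $[w,v]$. It therefore suffices to fix $w_0\in X^+(i,J)$ and show that at most $\lambda$ elements $w'\in X^+(i,J)$ satisfy $w'\vee w=w_0\vee w$.

Put $d=(w_0\vee x)\wedge(y\vee c)$. Since $w_0,c\le v$, modularity gives
$$d\wedge v=(w_0\vee i)\wedge(i\vee c)=w_0\wedge(i\vee c)=i\vee u=i.$$
Also
$$d\vee x=(w_0\vee x)\wedge(t\vee c)=w_0\vee x.$$
So $d\vee t\ge w_0\vee w\ge w'$ for each $w'$ under consideration.

Let $k=(w'\vee d)\wedge t\in[u,t]$. Then
$$k\vee d=(w'\vee d)\wedge(t\vee d)=w'\vee d,$$
and therefore
$$(k\vee d)\wedge v=w'\vee(d\wedge v)=w'.$$
So the polynomial $w'\mapsto(w'\vee d)\wedge t$ maps these elements injectively into $[u,t]$. ∎

Call a sublattice $M$ *full* if it contains ${\downarrow}c\cup{\uparrow}c$, and contains every set $X^\pm(i,J)$ that has $i\in M$ and size at most $\lambda$. A full sublattice is closed under each $\rho_J$. By closing off in $\omega$ steps, every set of size at most $\lambda$ is contained in a full sublattice of size at most $\lambda$.

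**Lemma 5.** *Let $M$ be full and $z\notin M$. There is a set $P\subseteq L\setminus M$ containing $z$ such that $L\setminus P$ is a sublattice, and for each $x\in P$ there is a window $J$ with $\rho_J(x)=\rho_J(z)\notin M$.*

*Proof.* Call a window $J$ *good* if $\rho_J(z)\notin M$. The type $J_0$ of $z$ is good, and any window containing a good window is good. By Zorn's lemma there is a maximal family $\mathcal W$ of good windows that contains $J_0$ and is closed under binary intersections. Maximality gives:

> $(\ddagger)$ If $J'$ is a window outside $\mathcal W$, then $J'\cap J''$ is not good for some $J''\in\mathcal W$.

Put
$$P=\{x:\rho_J(x)=\rho_J(z)\text{ for some }J\in\mathcal W\}.$$
Then $z\in P$ and $P\cap M=\emptyset$. It remains to show that $L\setminus P$ is a sublattice. The definitions are self-dual, so we treat only joins. Note that each of the conditions $\rho_J(x)=\rho_J(z)$ and $\rho_J(x)\in M$ persists when $J$ shrinks.

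Suppose that $x,y\notin P$ but $x\vee y\in P$. Choose $J=[u,v]\in\mathcal W$ with $J\subseteq J_0$ and
$$\rho_J(x\vee y)=\rho_J(z)=:w.$$
Since $J\subseteq J_0$, we have $w\wedge c=u\vee(z\wedge c)=u$, and dually $w\vee c=v$. So $w$ has type $J$.

Let $x'=\rho_J(x)$, so that $u\le x'\le w$, and let $J'=[u,\ x'\vee c]\subseteq J$. Then $\rho_{J'}(x)=\rho_{J'}(x')=x'$, while
$$\rho_{J'}(z)=\rho_{J'}(w)=w\wedge(x'\vee c)=x'\vee u=x'.$$
As $x\notin P$, it follows that $J'\notin\mathcal W$. By $(\ddagger)$ there is $J''\in\mathcal W$ with
$$\rho_{J\cap J''}(x)=\rho_{J''}(x')=\rho_{J'\cap J''}(z)\in M.$$
The same argument applies to $y$. After shrinking $J$ within $\mathcal W$, and redefining $u,v,w$ accordingly, we may assume that $\rho_J(x),\rho_J(y)\in M$.

Now $i=\rho_J(x)\vee\rho_J(y)$ belongs to $M$, and $u\le i\le w\le x\vee y\vee u$. Put $\bar x=x\vee i$ and $\bar y=y\vee i$. By modularity, $\bar x\wedge v=\bar y\wedge v=i$. Also
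$$(\bar x\vee\bar y)\wedge v=(x\vee y\vee u)\wedge v=w.$$
Lemma 4 gives $|X^+(i,J)|\le\lambda$. Hence $w\in X^+(i,J)\subseteq M$, contradicting the goodness of $J$. ∎

Suppose now that $L$ is a modular Jónsson lattice of size $\kappa$. Choose $c$ neither least nor greatest. Then ${\downarrow}c$ and ${\uparrow}c$ are proper sublattices, so we may take $\mu\le\lambda<\kappa$. Since $\kappa$ is singular, $\lambda^+<\kappa$. We finish with a counting argument similar to one in [3, §2].

Choose an increasing sequence $(M_\alpha)_{\alpha<\lambda^+}$ of full sublattices of size at most $\lambda$, with elements $z_\alpha\in M_{\alpha+1}\setminus M_\alpha$. Let $P_\alpha$ be given by Lemma 5 for $M_\alpha$ and $z_\alpha$.

If $x\in P_\alpha$, then for some window $J$,
$$\rho_J(x)=\rho_J(z_\alpha)\in M_{\alpha+1}\setminus M_\alpha.$$
These differences are pairwise disjoint and there are at most $\lambda$ windows. So each $x$ belongs to at most $\lambda$ of the sets $P_\alpha$. Consequently the sublattices
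$$S_\beta=\bigcap_{\beta\le\alpha<\lambda^+}(L\setminus P_\alpha)\qquad(\beta<\lambda^+)$$
form an increasing chain with union $L$.

Each $S_\beta$ omits $z_\beta$, so it is small. Since $\lambda^+>\mu$ is regular, a single $\kappa_\xi$ bounds $|S_\beta|$ for unboundedly many $\beta$, and hence for all $\beta$. Then $|L|\le\kappa_\xi\cdot\lambda^+<\kappa$. This contradiction proves Theorem C. ∎

## References

1. S. M. Corson, *Jónsson groups of various cardinalities*, arXiv:2101.11035.
2. K. J. Devlin, *Some weak versions of large cardinal axioms*, Ann. Math. Logic 5 (1973), 291–325.
3. J. DuBeau, *Jónsson Jónsson–Tarski algebras*, arXiv:2202.02460.
4. J. DuBeau and K. A. Kearnes, *An uncountable Jónsson algebra in a minimal variety*, Proc. Amer. Math. Soc. 148 (2020), 1765–1775.
5. M. Goldstern, *Interpolation of monotone functions in lattices*, Algebra Universalis 36 (1996), 108–121.
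6. M. Goldstern and S. Shelah, *There are no infinite order polynomially complete lattices, after all*, Algebra Universalis 42 (1999), 49–57.
7. M. Hall, *Projective planes*, Trans. Amer. Math. Soc. 54 (1943), 229–277.
8. A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.
9. T. P. Whaley, *Large sublattices of a lattice*, Pacific J. Math. 28 (1969), 477–484.
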